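# Vaidya Spacetime without Spherical Symmetry in Massive Gravity's Rainbow

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we remove the assumption of spherical symmetry from the Vaidya spacetime in massive gravity's rainbow. We allow the wave fronts to carry an arbitrary time-dependent metric. When the linear graviton coupling $c_1$ is non-zero, we find the general solution in closed form, for every equation of state. The fronts are the parallel surfaces of an arbitrary closed convex surface in Euclidean space. We show that, apart from one value of the coupling $c_2$, isotropic matter forces this surface to be a sphere. We then obtain the sharp threshold for a naked singularity, which is set by the largest Gauss curvature of the initial front. At fixed area, every departure from spherical symmetry raises the critical accretion rate.

## 1. Introduction

Several approaches to quantum gravity suggest that the energy-momentum dispersion relation is modified near the Planck energy [1]. Gravity's rainbow carries this idea to curved spacetime by letting the metric depend on the energy of the probe [2]. Gravity can also be modified at long distances, by giving the graviton a mass through the dRGT potential [3]. We use the version with a degenerate, purely angular reference metric [4]. Its static black holes are known [5], and it obeys a Birkhoff theorem when spherical symmetry is assumed [6].

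The Vaidya spacetime is a standard test of cosmic censorship. In general relativity, a mass which grows linearly with advanced time gives a naked singularity when the rate is at most $1/16$ [7, 8]. This analysis has been extended to null fluids [9] and to general mass functions [10, 11]. In massive gravity, Hu, Wu and Zhang found the Vaidya solution with a barotropic null fluid in any dimension [12]. Heydarzade, Rudra, Darabi, Ali and Faizal studied its rainbow deformation, and reported naked singularities from the numerical roots of an algebraic equation [13]. Related models were treated in [14].

In all of these works the wave fronts have constant curvature. Zhang and Huang found non-spherical waves in massive gravity, but with a different reference metric and with a singular string [15]. In general relativity, the non-spherical counterparts of the Vaidya metric are the Robinson–Trautman spacetimes [16]. Their fronts keep a fixed conformal structure. In vacuum, or with isotropic radiation, they obey a fourth order parabolic equation, which is solvable for all smooth data but is not explicit [17, 18].

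Here we solve the corresponding problem in massive gravity's rainbow, using an ansatz of Robinson–Trautman type. The graviton mass makes the conformal structure evolve, and the equations can be integrated completely. So the sphere of [12, 13] is replaced by an arbitrary convex surface, which amounts to a free function of two variables. To our knowledge, these are the first Vaidya solutions with this reference metric that have smooth closed fronts and no symmetry. For this family we prove a Birkhoff theorem which assumes no isometry, and we determine analytically when the singularity is naked.

## 2. The Massive Gravity's Rainbow without Symmetry

In this section, we derive the field equations. For minimally coupled matter they are [4, 6]

$$G_{\mu\nu}+\mathcal M^2\chi_{\mu\nu}=T_{\mu\nu},\qquad \nabla^\mu T_{\mu\nu}=0, \tag{1}$$

$$\chi^\mu{}_\nu=-\frac12\sum_{a=1}^4c_a\sum_{b=0}^a\frac{(-1)^b\,a!}{(a-b)!}\,\mathcal U_{a-b}\,(\mathcal K^b)^\mu{}_\nu .$$

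Here $\mathcal M$ is the graviton mass parameter, $\mathcal K=\sqrt{g^{-1}f}$, and $\mathcal U_a/a!$ is the $a$-th elementary symmetric polynomial of $\mathcal K$. The reference metric is $f=c^2h_{ij}dx^idx^j$, where $c>0$ and $h$ is the unit round metric on $S^2$. The couplings will enter only through

$$\kappa=\tfrac14\mathcal M^2c\,c_1,\qquad A=1+\mathcal M^2c^2c_2. \tag{2}$$

We assume $\kappa\ne0$ throughout.

With rainbow functions $\mathcal F(E)$ and $\mathcal G(E)$, our ansatz is

$$ds^2=-\frac1{\mathcal F^2}\Big(1-\frac{m(t,\bar r,x)}{\bar r}\Big)dt^2+\frac{2\,dt\,d\bar r}{\mathcal F\mathcal G}+\frac{\bar r^2}{\mathcal G^2}\gamma_{ij}(t,x)\,dx^idx^j. \tag{3}$$

The function $m$ and the metrics $\gamma$ on $S^2$ are smooth and otherwise arbitrary. The ansatz of [13] is the case $\gamma=h$, $m=m(t,\bar r)$. The energy $E$ may be constant or may depend on $t$. In either case, the coordinates $v=\int dt/\mathcal F$ and $r=\bar r/\mathcal G$ give

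$$ds^2=-\Phi\,dv^2+2\,dv\,dr+r^2\gamma_{ij}dx^idx^j,\qquad \Phi=1-\frac m{\bar r}-2r\,\partial_v\ln\mathcal G. \tag{4}$$

Thus it is enough to solve for $\Phi$ and $\gamma$.

The matter is null radiation together with a fluid,

$$T_{\mu\nu}=\sigma l_\mu l_\nu+(\rho+p)(l_\mu n_\nu+n_\mu l_\nu)+p\,g_{\mu\nu},\qquad l=dv,\quad n=\tfrac12\Phi\,dv-dr .$$

Its non-zero mixed components are $T^v{}_v=T^r{}_r=-\rho$, $T^r{}_v=\sigma$ and $T^i{}_j=p\,\delta^i_j$. No equation of state is imposed yet.

Dots and primes denote $\partial_v$ and $\partial_r$. Angular indices are moved with $\gamma$, whose connection, Laplacian and Gauss curvature are $\nabla_i$, $\Delta$ and $K$. We write $\Theta_{ij}=\frac12\dot\gamma_{ij}$ and $\theta=\Theta^i{}_i$. Besides those of $\gamma$, the non-zero Christoffel symbols of (4) are

$$\begin{gathered}
\Gamma^v_{vv}=-\Gamma^r_{vr}=\tfrac12\Phi',\quad \Gamma^r_{vv}=\tfrac12(\Phi\Phi'-\dot\Phi),\quad \Gamma^r_{vi}=-\tfrac12\partial_i\Phi,\quad \Gamma^i_{vv}=\frac{\nabla^i\Phi}{2r^2},\\
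\Gamma^v_{ij}=-r\gamma_{ij},\quad \Gamma^r_{ij}=-r^2\Theta_{ij}-r\Phi\gamma_{ij},\quad \Gamma^i_{vj}=\Theta^i{}_j,\quad \Gamma^i_{rj}=\delta^i_j/r .
\end{gathered}$$

They give $R_{rr}=R_{ri}=0$ and

$$\begin{aligned}
R_{vr}&=-\frac{(r\Phi)''}{2r}-\frac\theta r,\\
R_{ij}&=\big[K-(r\Phi)'-r\theta\big]\gamma_{ij}-2r\Theta_{ij},\\
R_{vi}&=-\tfrac12\partial_i\Phi'+\nabla^j\Theta_{ij}-\partial_i\theta,\\
R_{vv}+\Phi R_{vr}&=\frac{\Delta\Phi}{2r^2}+\frac{\theta\Phi'}2-\frac{\dot\Phi+\theta\Phi}r-\dot\theta-\Theta_{ij}\Theta^{ij}.
\end{aligned} \tag{5}$$

Next, let $S=\sqrt{\gamma^{-1}h}$ be the positive square root, and put $H=\operatorname{tr}S$ and $J=\det S$. As in [12, 13], $\mathcal K$ vanishes on $\partial_v$ and $\partial_r$. On the angular directions it equals $cS/r$. So $\mathcal U_1=cH/r$, $\mathcal U_2=2c^2J/r^2$ and $\mathcal U_3=\mathcal U_4=0$. The Cayley–Hamilton identity removes the $c_3$ and $c_4$ terms, and leaves

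$$\mathcal M^2\chi^v{}_v=\mathcal M^2\chi^r{}_r=-\frac{2\kappa H}r-\frac{(A-1)J}{r^2},\qquad \mathcal M^2\chi^i{}_j=-\frac{2\kappa}r\big(H\delta^i_j-S^i{}_j\big). \tag{6}$$

We have $\dot H=-\Theta^{ij}S_{ij}$ and $\dot J=-\theta J$. With these identities, the $v$ and $r$ components of the divergence of (6) vanish. The angular components are $2\kappa(\nabla^jS_{ij}-\partial_iH)/r$. By the Bianchi identity, conservation of matter is therefore equivalent to

$$\nabla^jS_{ij}=\partial_iH. \tag{7}$$

The $rr$ and $ri$ components of (1) hold identically. The trace-free part of the $ij$ component gives, for some function $\psi(v,x)$,

$$\Theta_{ij}=\kappa S_{ij}+\psi\gamma_{ij}. \tag{8}$$

Now we define $N(v,r,x)$ by

$$\Phi=K+(A-1)J-2\psi r-\frac Nr. \tag{9}$$

Using (7) and (8), the $vr$ component, the $ij$ trace and the $vi$ component become

$$\rho=\frac{N'}{r^2},\qquad p=-\frac{N''}{2r},\qquad \partial_i(N-rN')=0. \tag{10}$$

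The remaining equation says that $\sigma$ equals the last line of (5).

## 3. Dynamics of the Wave Fronts

In this section, we first integrate these equations, and then ask when the fronts can be non-spherical.

We begin with (7), using the classical relation between Codazzi tensors on the sphere and convex surfaces [19]. In two dimensions, (7) is the Codazzi equation $(\nabla_XS)Y=(\nabla_YS)X$. Put $B=S^{-1}$, so that $\gamma(X,Y)=h(BX,BY)$ and $B$ is $h$-symmetric. The connection $D_XY=B\nabla_X(SY)$ preserves $h$, and it is torsion free by the Codazzi equation. So it is the Levi-Civita connection of $h$. Moreover,

$$(D_XB)Y=B(\nabla_XY-D_XY)$$

is symmetric in $X$ and $Y$. Thus $B$ is a Codazzi tensor on the round sphere.

Regard $x$ as a unit vector in $\mathbb R^3$. The $\mathbb R^3$-valued one-form $X\mapsto BX$ has exterior derivative

$$(D_XB)Y-(D_YB)X-\big[h(X,BY)-h(Y,BX)\big]x=0 .$$

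Hence it is the differential of an immersion $S^2\to\mathbb R^3$, with induced metric $\gamma$, unit normal $x$ and shape operator $S$. The image is an *ovaloid*, that is, a smooth closed convex surface of positive curvature. The function $H$ is the sum of its principal curvatures, and the Gauss equation gives $J=K$. Conversely, every ovaloid parametrized by its outward normal satisfies (7).

In terms of $B$, Eq. (8) reads $\dot BB+B\dot B=2\kappa B+2\psi B^2$. So $\dot B-\kappa-\psi B$ anticommutes with the positive operator $B$, and must vanish:

$$\dot B=\kappa+\psi B. \tag{11}$$

The tensors $B$, $\dot B$ and the identity are all Codazzi tensors for $D$. Hence so is $\psi B$, which means $X(\psi)BY=Y(\psi)BX$ for all $X$ and $Y$. This forces $\psi=\psi(v)$.

The form (4) is preserved by

$$d\tilde v=a(v)\,dv,\qquad \tilde r=r/a,\qquad \tilde\gamma=a^2\gamma, \tag{12}$$

under which $\tilde B=aB$. The choice $a=\exp(-\int\psi\,dv)$ sets $\psi=0$. Then $B=B_0+\kappa v$, so each front is obtained by moving a fixed ovaloid a distance $\kappa v$ along its normal.

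It follows that $\Theta=\kappa S$ and $\dot S=-\kappa S^2$. These imply $\dot K+\theta K=0$ and $\dot\theta+\Theta_{ij}\Theta^{ij}=0$, which simplify the last line of (5). Finally, the last equation in (10) gives $N=N_0(v,r)+r\,q(v,x)$. Every step can be reversed, so we have proved the following.

**Result 1 (general solution).** *Up to the transformation (12), the solutions of (1) of the form (3) are exactly*

$$ds^2=-\Big(AK-\frac Nr\Big)dv^2+2\,dv\,dr+r^2\gamma,\qquad N=N_0(v,r)+r\,q(v,x). \tag{13}$$

*Here $\gamma$ and $K$ belong to the parallel surface at distance $\kappa v$ from an arbitrary ovaloid $\Sigma$, parametrized by its normal. The range of $v$ is restricted by $B_0+\kappa v>0$. The functions $N_0$ and $q$ are arbitrary, $\rho$ and $p$ are given by (10), and*

$$r^2\sigma=\dot N+\tfrac12\kappa H\,(3N-rN')+\tfrac12\Delta(AK-q). \tag{14}$$

For constant rainbow functions, the distance is $\kappa t/\mathcal F$, and the mass function in (3) is $m=(1-AK)\bar r+\mathcal GN$.

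The asphericity is not a coordinate effect. If $S_1$ and $S_2$ are the principal curvatures, the angular eigenvalues of $G^\mu{}_\nu$ are $p+2\kappa S_1/r$ and $p+2\kappa S_2/r$. Wherever $S_1\ne S_2$ and $\sigma\neq0$, the Einstein tensor has no spacelike eigenplane, whereas every spherically symmetric metric has one.

For a barotropic fluid, $p=k\rho$, Eq. (10) gives $rN''+2kN'=0$. Thus

$$N=\mu(v)+Q(v)\,r^{1-2k},\qquad \rho=(1-2k)\,Q\,r^{-2-2k}. \tag{15}$$

For $k=1/2$ the power is replaced by $\ln r$, with $\rho=Q/r^3$. For $k=0$ the function $Q$ may also depend on $x$.

The exponents $0$ and $1-2k$ agree with [9, 12]. They differ from the exponents $\frac12(1\pm\sqrt{1-24k})$ of [13]. The field equations of [13] also lead to the operator $r\partial_r^2+2k\partial_r$ when $\rho$ is eliminated, so the restriction $k\le1/24$ stated there is not needed.

Now suppose that $A\ne0$, and that $\rho$ and $\sigma$ are independent of $x$ on some open interval of $v$. We will show that $\Sigma$ is a sphere. We may take $q=0$. Subtracting from (14) its average over the front, we obtain

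$$\Delta K=\beta\,(H-\bar H), \tag{16}$$

where $\bar H$ is the average of $H$, and $\beta$ does not depend on $x$.

Assume that $\Sigma$ is not a sphere. Let $\Sigma_\xi$ be the parallel surface with $B=B_0+\xi$. It is an ovaloid for $\xi>\xi_0$, where $-\xi_0$ is the least principal radius of $\Sigma$. No $\Sigma_\xi$ is a sphere. By Liebmann's theorem, an ovaloid with constant $H$ is a sphere, so $H$ is non-constant on each $\Sigma_\xi$. For fixed points $x$ and $y$, the identity

$$\Delta K(x)\,[H(y)-\bar H]=\Delta K(y)\,[H(x)-\bar H]$$

is analytic in $\xi$. Hence (16) holds for all $\xi>\xi_0$, with a continuous $\beta(\xi)$. We will get a contradiction as $\xi\downarrow\xi_0$, where $\max K\to\infty$.

First, the open set $U=\{\det(B_0+\xi_0)>0\}$ is not empty. Otherwise the areas $|\Sigma_\xi|=\int\det B\,dA_h$ would tend to zero, and the limiting convex body would be a segment or a point. Its support function is that of $\Sigma$ plus $\xi_0$, and so is smooth, which excludes a segment. A point would make $\Sigma$ a sphere. Thus $|\Sigma_\xi|$ stays bounded away from zero, and $\bar H=\int\operatorname{tr}B\,dA_h/|\Sigma_\xi|$ has a finite limit.

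Second, $U\ne S^2$, and at $\xi_0$ the function $H$ diverges at the boundary of $U$. So there is a point of $U$ where $H\neq\bar H$ at $\xi_0$. Evaluating (16) at this point shows that $\beta$ stays bounded. Also $H=K\operatorname{tr}B$, and $K$ has a positive lower bound. Therefore

$$\Delta K\ge-CK\qquad\text{for }\xi_0<\xi\le\xi_0+1, \tag{17}$$

with $C\geq0$ independent of $\xi$. The diameters of these surfaces are bounded by a constant $\ell$.

Third, we use the Li–Yau inequality [20]. On a closed surface with $K\ge0$, a positive solution of $\partial_su=\Delta u$ obeys

$$u(s_1,x)\le u(s_2,y)\,\frac{s_2}{s_1}\exp\frac{d(x,y)^2}{4(s_2-s_1)},\qquad 0<s_1<s_2 .$$

Fix $\xi$ and take $u(0,\cdot)=K$. By (17) and the maximum principle, $K\le e^{Cs}u(s,\cdot)$. Now put $s_1=\ell^2$ and $s_2=2\ell^2$, and average over $y$. Since $\int u\,dA=\int K\,dA=4\pi$, we find

$$\max K\le\frac{8\pi\,e^{C\ell^2+1/4}}{|\Sigma_\xi|}.$$

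The right side stays bounded as $\xi\downarrow\xi_0$, which is the contradiction.

**Result 2 (Birkhoff theorem without symmetry).** *If $A\ne0$, every solution of the form (3) whose $\rho$ and $\sigma$ are independent of the angles is spherically symmetric. In particular, every vacuum solution of this form is the spherical solution of [5].*

The last statement follows from Eqs. (22) and (23) below, which for a sphere hold with either sign of $\kappa$. The hypothesis $A\neq0$ is needed, because for $A=0$ and $N=0$ every ovaloid gives a vacuum solution. The result also fails for a massless graviton, where the Robinson–Trautman vacua form an infinite-dimensional family [17].

## 4. Dynamics of the Collapsing System

We now study the region $v>0$ of the solution (13), (15), with $k<1/2$. This includes the whole range of $k$ considered in [13]. We take $\mu(v)>0$ and $Q(v)\ge0$, and assume

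$$\frac{\mu(v)}v\to\lambda>0,\qquad \frac{Q(v)}{v^{2k}}\to\nu\ge0\qquad\text{as }v\to0. \tag{18}$$

Along a future directed causal curve,

$$dv\ge0,\qquad 2\,dr\le\Phi\,dv. \tag{19}$$

So $r$ cannot increase where $\Phi<0$. This hides the singularity at $r=0$, $v>0$. If $A\le0$, then $\Phi<0$ everywhere and nothing is visible, so we take $A>0$.

It remains to examine the vertex $v=r=0$. The curves of constant $x$ are in general not geodesics, because $\Gamma^i_{vv}\ne0$. Thus the root equation of [8, 13] does not apply, and we must control all causal curves. Put $z=r/v$ and

$$K_*=\max_\Sigma K,\qquad W_*=\min_{z>0}\Big(2z+\frac\lambda z+\nu z^{-2k}\Big).$$

In these variables,

$$\Phi=AK-\frac{\mu}{v}\,\frac1z-\frac Q{v^{2k}}\,z^{-2k}. \tag{20}$$

*Suppose that $AK_*<W_*$.* For any small $\delta>0$, Eqs. (18) and (20) give

$$\Phi-2z\le AK_*+\delta-(1-\delta)W_*$$

for all $z$ and $x$, once $v$ is small. We choose $\delta$ so that the right side is a negative number $-2\eta$. Then (19) gives $dz\le-\eta\,dv/v$. Hence $z\to\infty$ along any causal curve which is followed back to $v=0$. But $\Phi$ is bounded above, so (19) keeps $z$ bounded on any causal curve which starts at the vertex. Therefore no such curve exists.

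*Suppose that $AK_*>W_*$.* Let $z_0$ attain $W_*$, and let $x_*$ attain $K_*$. On the curve $r=z_0v$, $x=x_*$, the squared norm of the tangent is $2z_0-\Phi$, which tends to $W_*-AK_*<0$. So this curve is timelike for $0<v\le v_0$, with $v_0$ small, and it leaves the vertex. Let $P$ be its end point.

We now construct a null geodesic from the vertex to $P$, using standard causal theory [21]. For $v_0$ small, choose $0<z_1<z_0<z_2$ such that, for $v\le v_0$, we have $\Phi<0$ when $z\le z_1$, and $\Phi<2z_2$ everywhere. Then $z_2v-r$ is a time function, so the region is strongly causal. By (19), no causal curve from $z\le z_1$ reaches $P$. Likewise, every causal curve from $z\le z_0$ to $P$ stays in the wedge $z_1\le z\le z_2$. The part of this wedge with $v_n\le v\le v_0$ is compact for any $v_n>0$.

Take $v_n\to0$. The segment $v=v_n$, $x=x_*$, $z_1\le z\le z_0$ has one end in $I^-(P)$ and the other end outside it. Let $P_n$ be the point of the segment at the infimum of the values of $z$ which lie in $I^-(P)$. By compactness and the limit curve theorem, $P_n$ lies in $J^-(P)\setminus I^-(P)$. It is therefore joined to $P$ by a null geodesic, which lies in the wedge.

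A subsequence of the directions of these geodesics at $P$ converges. By continuous dependence, the past directed null geodesic with the limiting direction stays in the wedge. Strong causality prevents it from staying in a compact set. So $v\to0$ along it, and also $r\le z_2v\to0$.

The singularity is genuine along this geodesic. If $\nu>0$, the density $\rho$ grows like $v^{-2}$ in the wedge. If $\nu=0$, the same is true of the sectional curvature of the plane $\ker f$, which is

$$-\tfrac12\Phi''=\frac{\mu}{r^3}+k(2k+1)\,Q\,r^{-2-2k}.$$

**Result 3 (end state).** *Let $A>0$. If $AK_*>W_*$, the vertex is a naked singularity, from which timelike curves and a null geodesic emerge. If $AK_*<W_*$, no causal curve leaves it. For $\nu=0$ we have $W_*=\sqrt{8\lambda}$, so the critical accretion rate is*

$$\lambda_*=\tfrac18\big(1+\mathcal M^2c^2c_2\big)^2K_*^2. \tag{21}$$

The case $\nu=0$ includes pure radiation, and every fluid with $k<0$ and bounded $Q$. For constant rainbow functions, the critical rate of the mass parameter $\mathcal G\mu$ with respect to $t$ is $(\mathcal G/\mathcal F)\lambda_*$.

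To compare different shapes, we use (12) with constant $a$ to set $|\Sigma|=4\pi$. For $Q=0$ and $\mu=\lambda v$, Eq. (14) then shows that $\lambda$ is the average of $r^2\sigma$ over the initial front. By the Gauss–Bonnet theorem $K_*\ge1$, with equality only for a sphere. So every non-spherical front has a strictly larger critical rate than the spherical value $A^2/8$. At $A=1$, this spherical value is the rate $1/16$ for the mass $\mu/2$.

We next check that this effect is compatible with the energy conditions. From now on $Q=0$, so the matter obeys the dominant energy condition exactly when $\sigma\ge0$. For $\mu=\lambda v$, this holds near $v=0$ if $\lambda>\frac A2\max(-\Delta K)$.

Take a prolate spheroid with semi-axes $a,a,b$ and eccentricity $\epsilon$. With $u\in[-1,1]$ and $w=1-\epsilon^2u^2$, we have

$$\gamma=\frac{b^2w\,du^2}{1-u^2}+a^2(1-u^2)\,d\varphi^2,\qquad K=\frac1{b^2w^2},$$

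$$-\Delta K=\frac{4\epsilon^2}{b^4}\Big[\frac{3u^2-1}{w^4}-\frac{7\epsilon^2u^2(1-u^2)}{w^5}\Big]\le8\epsilon^2K_*^2 .$$

Thus a naked singularity forms with $\sigma>0$ whenever

$$4A\epsilon^2K_*^2<\lambda<\tfrac18A^2K_*^2 .$$

For any $A>0$ and small $\epsilon>0$, this window contains rates above the spherical threshold.

If $A\ge32$, the window is non-empty for every $\epsilon<1$. The area is at least $\pi^2ab$, so $K_*=b^2/a^4\ge\frac\pi4(b/a)^3$, which diverges as $\epsilon\to1$. The windows vary continuously with $\epsilon$, and hence cover every $\lambda>0$. So for $A\geq32$, *no accretion rate is large enough to ensure censorship*. The values $\mathcal M=5$, $c=0.8$, $c_2=2$ used in [13] give $A=33$.

Finally, we consider late times. If $\kappa<0$, the fronts move inward and reach a focal point at finite $v$. If $\kappa>0$, as in [13], the solution exists for all $v>0$. Let $L_0$ be the largest principal radius of $\Sigma$, and define

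$$L=L_0+\kappa v=L_0e^{\kappa\tau},\qquad \varrho=Lr,\qquad \bar\mu=L^3\mu,\qquad \hat B=\frac BL=1-e^{-\kappa\tau}\Big(1-\frac{B_0}{L_0}\Big).$$

Then (13) and (14) become

$$ds^2=-\Big(\frac A{\det\hat B}+2\kappa\varrho-\frac{\bar\mu}\varrho\Big)d\tau^2+2\,d\tau\,d\varrho+\varrho^2\,h(\hat B\,\cdot,\hat B\,\cdot), \tag{22}$$

$$L^4r^2\sigma=\frac{d\bar\mu}{d\tau}+\tfrac32\kappa\,(LH-2)\,\bar\mu+\tfrac12AL^4\Delta K. \tag{23}$$

For a sphere $\hat B=1$, and (22) is the solution of [12].

In general $0<\hat B\le1$, so $LH\ge2$. Hence $\sigma\ge0$ whenever

$$\frac{d\bar\mu}{d\tau}\ge I(\tau),\qquad I(\tau)=\tfrac A2\max(-L^4\Delta K).$$

The quantity $L^4\Delta K$ is a smooth function of $\hat B$ and its first two derivatives, and it vanishes at $\hat B=1$. So $I=O(e^{-\kappa\tau})$.

Each of the examples above can therefore be continued to all times, with $\sigma\ge0$ and $d\bar\mu/d\tau=O(e^{-\kappa\tau})$. The mass parameter then has a finite limit $\bar\mu_\infty>0$. On compact ranges of $\varrho$, the metric (22) converges at the rate $e^{-\kappa\tau}$ to the static black hole with metric function $A+2\kappa\varrho-\bar\mu_\infty/\varrho$.

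The singularity can also be globally naked. If $B_0/L_0$ is close enough to the identity in $C^2$, then $I\le\frac1{16}A^2e^{-\kappa\tau}$. Choose $d\bar\mu/d\tau=\frac1{16}A^2e^{-\kappa\tau}$, so that $\sigma\ge0$ and $\bar\mu\le A^2\tau/16$. On each curve $\varrho=A\tau/4$, $x=\text{const}$, the bracket in (22) exceeds $3A/4$, while $2\,d\varrho/d\tau=A/2$. These curves are timelike for all $\tau>0$, and run from the vertex to $\varrho=\infty$. Thus global visibility occurs for an open set of shapes, with no symmetry.

## 5. Conclusion and Discussion

In this paper, we have found all solutions of massive gravity's rainbow of the form (3), for $c_1\ne0$. The Bianchi identity turns the square root matrix into the shape operator of a convex surface, and the field equations move this surface along its normal. For $A\neq0$, a non-spherical front requires anisotropic matter. The visibility of the singularity is decided by the most strongly curved point of the initial front. The coupling $c_2$ enters the threshold (21). The coupling $c_1$, when positive, sets the rate at which the black hole becomes round. The rainbow functions, constant or time-dependent, only change the coordinates in which these statements are written.

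These results have some limits. The classification concerns the ansatz (3), which has no $dt\,dx^i$ terms. At the exact threshold $AK_*=W_*$, we have not determined the outcome. The non-spherical solutions start from data on the cone $v=0$, since Result 2 prevents them from having a vacuum past within this class. The energy conditions refer to the matter and not to the graviton potential, and we make no claim about stability under general perturbations.

It would be interesting to study the case $c_1=0$, where (7) is absent and the fronts need not be convex. It would also be interesting to add a negative cosmological constant, which is the case $k=-1$ of (15), and to use the resulting solutions as models of inhomogeneous holographic thermalization.
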